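\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Measurable perturbations of non-divergence form operators]{The $L^p$ Dirichlet problem for non-divergence form operators: measurable perturbations and optimal Carleson conditions}
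\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{non-divergence form elliptic operators, perturbation theorem, $L^p$ Dirichlet problem, adjoint solutions}
\thanks{2020 {\it Mathematics Subject Classification} 35J25, 42B37}

\begin{document}

\begin{abstract}
The perturbation theorems of Rios and of Dindo\v{s} and Wall for operators $\cL=A\nabla^2$ measure $A_1-A_0$ by its supremum over Whitney balls, and both matrices have small BMO norm. We show that the supremum can be replaced by an $L^q$ average for any $q>1$, and that $A_1$ may be merely measurable. A finite Carleson norm preserves solvability of the $L^p$ Dirichlet problem for some $p$, and a small norm preserves it for the same $p$. The endpoint $q=1$ is allowed if $A_0$ is H\"older continuous at the Whitney scale, and fails for continuous $A_0$. For the Laplacian the resulting condition is necessary and sufficient: in a Lipschitz domain, all operators with $|A-I|\le E$ have a solvable $L^p$ Dirichlet problem for some $p$ if and only if the Whitney averages of $E$ satisfy the square Carleson condition. We also obtain solvability under a Carleson condition on the $L^1$ mean oscillation of the coefficients.
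\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the stability of the $L^p$ Dirichlet problem under perturbations of the coefficients of a non-divergence form operator. The closest earlier result is the theorem of Dindo\v{s} and Wall \cite{DW}, in which the perturbation has to be uniformly small. We allow perturbations that are small only on average, and we determine which averages may be used.

Let $n\ge2$ and $0<\lambda\le 1$. We write $O(\lambda)$ for the class of measurable symmetric matrices $A=(a^{ij})$ with
\[
\lambda|\xi|^2\le A(x)\xi\cdot\xi\le\lambda^{-1}|\xi|^2,\qquad x,\xi\in\R^n,
\]
and also for the class of the corresponding operators $\cL=A\nabla^2=a^{ij}\partial_{ij}$. We study the problem
\begin{equation}\label{E:pde}
\cL u=0\ \text{ in }D,\qquad u=g\ \text{ on }\partial D,
\end{equation}
in a bounded Lipschitz domain or, more generally, in an admissible domain (see Section \ref{S:def}). With measurable coefficients there may be no strong solution, so we use the standard notion of good solution.

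\begin{definition}[Elliptic measure]\label{D:em}
Let $A^k\in O(\lambda)$ be smooth, with $A^k\to A$ a.e.\ in $D$. Suppose that for every $g\in C(\partial D)$ the solutions of \eqref{E:pde} for $A^k\nabla^2$ converge uniformly. The limit has the form $u_g(x)=\int g\,d\omega^x$, and we call $\{\omega^x\}_{x\in D}$ \emph{an elliptic measure} of $\cL$.
\end{definition}

By the Krylov--Safonov estimate and Lemma \ref{L:decay} below, every approximating sequence has a subsequence of this kind. If \eqref{E:pde} has a solution in $W^{2,n}_{loc}(D)\cap C(\overline D)$, then that solution is $u_g$. In general the limit depends on the approximation \cite{Na,Sa}, and our results hold for every choice.

\begin{definition}[$L^p$ Dirichlet problem, $\cD_p$]
Let $1<p<\infty$. We say that $\cD_p$ holds for $\cL$, with constant $C_p$, if for every elliptic measure of $\cL$ and every $g\in C(\partial D)$,
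\[
\|Nu_g\|_{L^p(\partial D)}\le C_p\|g\|_{L^p(\partial D)}.
\]
Here $Nu(Q)=\sup_{\Gamma(Q)}|u|$, $\Gamma(Q)=\{x\in D:|x-Q|\le2\delta(x)\}$ and $\delta(x)=\dist(x,\partial D)$. The measure on $\partial D$ is surface measure $\sigma$.
\end{definition}

We take up two questions. The first is how far $A_1$ may be from $A_0$ if solvability is to pass from $\cL_0$ to $\cL_1$. In divergence form the basic answers are due to Dahlberg \cite{D2} and to Fefferman, Kenig and Pipher \cite{FKP}; see \cite{AHMT} for rough domains. The hypothesis there is that
\begin{equation}\label{E:sup}
\Big(\sup_{B_{\delta(x)/2}(x)}|A_1-A_0|\Big)^2\frac{dx}{\delta(x)}
\end{equation}
is a Carleson measure. The non-divergence form question is Problem 3.3.9 of \cite{K}. Some condition is needed even for continuous coefficients \cite{MM}. Rios \cite{R1,R2} proved that \eqref{E:sup} preserves solvability for some exponent when both matrices have small BMO norm. Dindo\v{s} and Wall \cite{DW} proved that the exponent is unchanged if the Carleson norm is small. Their hypotheses again force $A_1$ to have small BMO norm, and these proofs use $W^{2,2}$ estimates for solutions of $\cL_1u=0$.

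Theorem \ref{T:pert} replaces the supremum in \eqref{E:sup} by an $L^q$ average and assumes no regularity of $A_1$. In particular the supremum may simply be deleted. An obstacle is that the Green's function of $\cL_1$ is in general known only to lie in $L^{n/(n-1)+\eta}$ for a small $\eta>0$ \cite{FS}. H\"older's inequality therefore suggests that $q$ should be close to $n$ or larger. In fact every $q>1$ works, whatever the dimension and the ellipticity of $A_1$, and so does $q=1$ if $A_0$ is H\"older continuous at the Whitney scale. Theorems \ref{T:iff} and \ref{T:ex} show that both ranges are exact.

The second question is which oscillation conditions on a single matrix guarantee solvability. Conditions on $\nabla A$ were treated in \cite{KP,DPP}, and conditions on the supremum oscillation over Whitney balls in \cite{R2,DW}. Theorem \ref{T:osc} needs only the $L^1$ mean oscillation. For divergence form operators, mean oscillation conditions appear in \cite{BTZ}.

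The main new step is Lemma \ref{L:A}. It says that a positive adjoint solution of $\cL_1$ cannot concentrate on the set where $A_1$ differs from $A_0$. Its proof combines the estimates of Fabes and Stroock \cite{FS} and Bauman \cite{Ba} with $W^{2,p}$ estimates that hold only above a stopping scale. The latter idea is familiar from real-variable and large-scale Calder\'on--Zygmund theory \cite{CP,AD}. The global argument uses no square function or good-lambda inequality. Its test functions are modelled on the proof of reverse H\"older inequalities for exponentials of BMO martingales \cite{Ka}.

Section \ref{S:def} gives the definitions needed for the results, which are stated in Section \ref{S:main}. Section \ref{S:prelim} collects technical tools. Sections \ref{S:pert} and \ref{S:osc} prove the perturbation and oscillation theorems, assuming two lemmas that are proved in Sections \ref{S:A} and \ref{S:B}. The last two sections are devoted to sharpness.

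\section{Basic definitions}\label{S:def}

For $Q\in\partial D$ let $\Delta_r(Q)=\overline{B_r(Q)}\cap\partial D$ and $T_r(Q)=B_r(Q)\cap D$. A bounded domain $D$ is \emph{admissible} if, for all $Q\in\partial D$ and $0<r\le\diam D$, the set $B_r(Q)\setminus D$ contains a ball of radius $c_0r$ and $c_0r^{n-1}\le\sigma(\Delta_r(Q))\le c_0^{-1}r^{n-1}$. Here $\sigma=\mathcal H^{n-1}|_{\partial D}$. Bounded Lipschitz and chord-arc domains are admissible.

We write $B(x)=B_{\delta(x)/2}(x)$, $\avg_Bh$ for the mean of $h$ over $B$, and $\|h\|_{t,B}=(\avg_B|h|^t)^{1/t}$. Matrices carry the Hilbert--Schmidt norm. The \emph{mean oscillation} of $A$ on $B$ is $\avg_B|A-\avg_BA|$. For a function $h$ on $D$ put
\[
\|h\|_\cC=\sup_{Q\in\partial D,\ r>0}\ r^{1-n}\int_{T_r(Q)}|h(x)|^2\frac{dx}{\delta(x)}.
\]

The unperturbed matrix will satisfy one of the following interior conditions. The number $\rho_0=\rho_0(n,\lambda,q)>0$ is fixed in Section \ref{S:A}.
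\begin{enumerate}
\item[$(R_q)$] For $1<q<\infty$: there is $\zeta\in(0,\frac12]$ such that the mean oscillation of $A_0$ is at most $\rho_0$ on every ball $B_r(x)$ with $x\in D$ and $r\le\zeta\delta(x)$.
\item[$(R_1)$] There are $\Lambda<\infty$ and $\mu\in(0,1)$ such that $|A_0(y)-A_0(z)|\le\Lambda(|y-z|/\delta(x))^\mu$ for $x\in D$ and $y,z\in B(x)$.
\end{enumerate}
Condition $(R_1)$ implies every $(R_q)$. A VMO matrix satisfies $(R_q)$ for all $q>1$. A matrix in the class $\mathrm{BMO}_\rho$ of \cite{R1,DW} satisfies $(R_q)$ if $q>1$ and $\rho\le\rho_0$.

\section{Main results}\label{S:main}

Given $A_0$ and $A_1$, let
\[
\ba_q(x)=\|A_1-A_0\|_{q,B(x)}.
\]

\begin{theorem}\label{T:pert}
Let $D$ be admissible, $1\le q<\infty$, $1<p<\infty$ and $\cL_0,\cL_1\in O(\lambda)$. Suppose that $A_0$ satisfies $(R_q)$, that $\cD_p$ holds for $\cL_0$ with constant $C_p$, and that
\[
M=\|\ba_q\|_\cC<\infty.
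\]
There are constants $C$ and $M_0>0$, depending only on $n,\lambda,q,p,C_p,c_0$ and the constants in $(R_q)$, with the following properties.
\begin{enumerate}[(i)]
\item Let $s=1+CM^{1/2}e^{CM}$. Every elliptic measure $\omega_1$ of $\cL_1$ satisfies
\begin{equation}\label{E:main}
\int g\,d\omega_1^x\le C\Big(\int g^s\,d\omega_0^x\Big)^{1/s},\qquad x\in D,\quad 0\le g\in C(\partial D).
\end{equation}
In particular, $\cD_{sp}$ holds for $\cL_1$.
\item If $M\le M_0$, then $\cD_p$ holds for $\cL_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Fubini's theorem, $\|\ba_2\|_\cC\ls\|A_1-A_0\|_\cC$. So the case $q=2$ applies whenever $|A_1-A_0|^2\delta^{-1}dx$ is a Carleson measure, with no supremum and no average. This case already extends \cite[Theorem 3.1]{DW} and \cite[Theorem 1.1]{R1}. For example, $A_1$ may be an arbitrary elliptic matrix on a suitable dense open set. Then \eqref{E:sup} can have infinite mass, and $A_1$ need not have small BMO norm on any ball.
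\end{remark}

\begin{theorem}\label{T:osc}
Let $D$ be a bounded Lipschitz domain and $\cL\in O(\lambda)$. Let $\mathbf o(x)$ be the mean oscillation of $A$ on $B(x)$.
\begin{enumerate}[(i)]
\item If $\|\mathbf o\|_\cC<\infty$, then $\cD_p$ holds for $\cL$ for some $p<\infty$.
\item Let $1<p<\infty$. If the Lipschitz constant of $D$ is at most $c(n,\lambda,p)$ and $\|\mathbf o\|_\cC\le c(n,\lambda,p,D)$, then $\cD_p$ holds for $\cL$.
\end{enumerate}
\end{theorem}

Part (ii) is \cite[Theorem 3.2]{DW} with the $L^\infty$ oscillation replaced by the $L^1$ oscillation. The next theorem shows that, for the Laplacian, no condition on the size of the perturbation can improve on Theorem \ref{T:pert}. For a scalar function $b$ we write
\[
\cL_b=\Delta'+b\,\partial_{nn},\qquad \Delta'=\partial_{11}+\dots+\partial_{n-1,n-1}.
\]

\begin{theorem}\label{T:iff}
Let $D$ be a bounded Lipschitz domain and let $E:D\to[0,\frac12]$ be measurable. The following are equivalent.
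\begin{enumerate}[(i)]
\item $(\avg_{B(x)}E)^2\,\delta(x)^{-1}dx$ is a Carleson measure.
\item Every operator $A\nabla^2$ with $|A-I|\le E$ satisfies $\cD_p$ for some $p<\infty$.
\item Every operator $\cL_b$ with $|b-1|\le E$ satisfies $\cD_p$ for some $p<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:ex}
Let $D$ be a bounded Lipschitz domain and $\eta>0$. There are $A_0,A_1\in C^\infty(D)\cap C(\overline D)$, equal to $I$ on $\partial D$, such that $|A_0-I|\le\eta$, $|A_1-I|\le\eta$ and $\|\ba_1\|_\cC\le\eta$, and such that $\cD_2$ holds for $\cL_0$ while $\cD_p$ fails for $\cL_1$ for every $p<\infty$.
\end{theorem}

\begin{remark}
Thus Theorem \ref{T:pert} holds for all VMO matrices $A_0$ exactly when $q>1$. Under $(R_1)$ it holds exactly when $q\ge1$. To rule out $0<q<1$, take $A_0=I$ and $E=\frac12 1_F$, where $F$ has density about $k^{-1/2}$ in the balls $B(x)$ with $\delta(x)\approx2^{-k}$. Then $|A_1-I|\le E$ implies $\|\ba_q\|_\cC<\infty$, but condition (i) of Theorem \ref{T:iff} fails. Examples showing that the supremum condition is sharp in divergence form were given in \cite{FKP}.
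\end{remark}

\begin{remark}
We keep an interior regularity assumption on the unperturbed matrix, and make no claim when $A_0$ is merely measurable as well. The converse in Theorem \ref{T:iff} is proved only for the Laplacian.
\end{remark}

\section{Notation and technical preliminaries}\label{S:prelim}

Implicit constants depend only on the quantities listed in the theorem being proved. We write $t'=t/(t-1)$ and $W(B)=\int_BW$. The Hardy--Littlewood maximal operator is $\cM$, and $\hat x$ is a point of $\partial D$ nearest to $x$.

We use freely the Aleksandrov--Bakelman--Pucci (ABP) estimate, the Harnack and weak Harnack inequalities, the local maximum principle and the interior Schauder estimate \cite[Chapters 6 and 9]{GT}. We also use the estimate of \cite{CFL} (see \cite[Section 2]{R1} for small BMO norm). If $1<t<\infty$ and the mean oscillation of $A$ is at most $\rho(n,\lambda,t)$ on all balls in $2B$, where $B$ has radius $r$, then
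\begin{equation}\label{E:CFL}
\|\nabla^2v\|_{t,B}\le C(n,\lambda,t)\big(\|\cL v\|_{t,2B}+r^{-2}\|v\|_{t,2B}\big).
\end{equation}

\begin{lemma}\label{L:decay}
Let $\cL\in O(\lambda)$ and $v\in W^{2,n}_{loc}(T_R(Q))\cap C(\overline{T_R(Q)})$. If $\cL v\ge0$, and $v\le0$ on $\partial D\cap B_R(Q)$, then $v(x)\le C(|x-Q|/R)^\gamma\sup v^+$. Here $C$ and $\gamma>0$ depend only on $n,\lambda,c_0$.
\end{lemma}

This is the usual consequence of the exterior balls. Comparison with a radial barrier $|x-z|^{-m}$, centered in an exterior ball, reduces $\sup v^+$ by a fixed factor from one scale to the next. We fix $K\ge2$ with $CK^{-\gamma}\le\frac12$.

Call $\cL$ \emph{regular} if the oscillation hypothesis of \eqref{E:CFL} for $t=2n$ holds on the balls $B_r(x)$ with $r\le\zeta\delta(x)$, for some $\zeta>0$. Smooth operators are regular, and so are those satisfying $(R_q)$. For regular $\cL$, continuous $g$ and bounded compactly supported $f$, mollification gives a unique solution $u\in W^{2,2n}_{loc}(D)\cap C(\overline D)$ of $\cL u=f$, $u|_{\partial D}=g$. Moreover:
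\begin{equation}\label{E:stab}
\text{if $\cL^k,\cL\in O(\lambda)$ are regular and $A^k\to A$ a.e., then $u^k\to u$ uniformly.}
\end{equation}
Indeed, Lemma \ref{L:decay} gives a common modulus of continuity at the boundary, and inside one applies ABP to $\cL^k(u^k-u)=(A-A^k)\nabla^2u$. Lemma \ref{L:decay} also gives
\begin{equation}\label{E:bourgain}
\omega^y(\Delta_{Kr}(Q))\ge\tfrac12\qquad\text{for }y\in D,\ |y-Q|\le r.
\end{equation}

If $A$ is smooth, the Green's function $G=G(x,\cdot)$ is a smooth positive \emph{adjoint solution} in $D\setminus\{x\}$, that is, $\partial_{ij}(a^{ij}G)=0$ there. Exhausting $D$ by smooth domains gives
\begin{equation}\label{E:green}
\int\Psi\,d\omega^x-\Psi(x)=\int_DG\,\cL\Psi
\end{equation}
for $\Psi\in C^2(D)\cap C(\overline D)$, provided that $\cL\Psi$ is bounded or has one sign outside a compact set. The integral converges absolutely.

Fix a small $\kappa\le10^{-3}$. Cover $D$ by balls $B_j=B_{r_j}(x_j)$, $r_j=\kappa\delta(x_j)$, such that the balls $\frac15B_j$ are disjoint. The balls $B_j^*=40B_j$ have bounded overlap, and two that meet have radii within a factor $2$. Put
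\[
\phi_j(x)=\Big(1-\frac{|x-x_j|}{20r_j}\Big)_+,\qquad \Delta_j=\Delta_{2K\delta(x_j)}(\hat x_j).
\]

\begin{lemma}\label{L:pot}
Let $\cL$ be regular, and let $h\ge0$ be bounded and vanish outside $20B_j$. If $\cL v=-h$ in $D$ and $v=0$ on $\partial D$, then $v(x)\ls r_j\|h\|_{L^n}\,\omega^x(\Delta_j)$.
\end{lemma}

\begin{proof}
The maximum $S$ of $v$ is attained in $\overline{20B_j}$. In $T_{2K\delta(x_j)}(\hat x_j)$ write $v=v'+v''$, where $v'$ has zero boundary values and $\cL v''=0$. Then $v'\ls r_j\|h\|_{L^n}$ by ABP, and $v''\le S/2$ on $20B_j$ by Lemma \ref{L:decay}. Hence $S\ls r_j\|h\|_{L^n}$. Now use \eqref{E:bourgain} on $20B_j$ and the maximum principle outside it.
\end{proof}

For a sequence $a_j\ge0$ put $\|(a_j)\|_\cC=\sup_{Q,r}r^{1-n}\sum_{x_j\in B_r(Q)}a_j^2r_j^{n-1}$. By bounded overlap,
\begin{equation}\label{E:disc}
\begin{aligned}
a_j\ls\inf_{B_j}h\quad&\Longrightarrow\quad\|(a_j)\|_\cC\ls\|h\|_\cC,\\
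|h(x)|\ls\sum_{B_j\cap B(x)\ne\emptyset}a_j\quad&\Longrightarrow\quad\|h\|_\cC\ls\|(a_j)\|_\cC.
\end{aligned}
\end{equation}
We also have the John--Nirenberg bound
\begin{equation}\label{E:JN}
\Big\|\sum_{x_j\in B_r(Q)}a_j^21_{\Delta_j}\Big\|_{L^t(\partial D)}\le C_t\|(a_j)\|_\cC\,r^{(n-1)/t},\qquad1\le t<\infty.
\end{equation}
For integer $t$, expand the $t$-th power, order the balls by size, and sum starting from the smallest. At each step use that the balls $\Delta_j$ which meet $\Delta_i$ and have $r_j\le r_i$ satisfy $\sum a_j^2\sigma(\Delta_j)\ls\|(a_j)\|_\cC\,\sigma(\Delta_i)$. Other values of $t$ follow by H\"older's inequality.

The next lemma is due to Fabes and Stroock \cite{FS} and Bauman \cite{Ba}. We include a short proof.

\begin{lemma}\label{L:adj}
Let $A\in O(\lambda)$ be smooth, and let $W,\widetilde W$ be positive adjoint solutions near $\overline{2B}$. With constants depending only on $n$ and $\lambda$,
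\[
W(B)\ls W(\tfrac12B),\qquad\|W\|_{n',B}\ls\avg_BW,\qquad\frac{W}{W(B)}\approx\frac{\widetilde W}{\widetilde W(B)}\ \text{ on }B.
\]
\end{lemma}

\begin{proof}
Let $B$ be the unit ball. For bounded $F\ge0$ vanishing outside $B$, solve $\cL v=-F$ in $2B$ with zero boundary values, and put $c(F)=\max_{|x|=3/2}v$. By Harnack's inequality, $v\approx c(F)$ on $\{|x|=3/2\}$. The barriers $4-|x|^2$ and $|x|^{-m}-2^{-m}$ then give $|\nabla v|\approx c(F)$ on $\partial(2B)$. By Green's identity, with $\nu$ the outer normal,
\[
\int WF=\int_{\partial(2B)}W\,(A\nu\cdot\nu)\,|\nabla v|\approx c(F)\int_{\partial(2B)}W.
\]
ABP gives $c(F)\ls\|F\|_{L^n}$. Comparison with a paraboloid and the weak Harnack inequality give $c(1_B)\ge c(1_{B/2})\gs1$. Hence $\int WF\approx c(F)W(B)$. Since $c(F)$ does not depend on $W$, all three claims follow.
\end{proof}

By Jensen's inequality, $\cD_p$ with constant $C_p$ implies $\cD_t$ with constant $C_p^{p/t}$ for $t\ge p$. Also $x\in\Gamma(Q)$ for every $Q\in\Delta_{\delta(x)}(\hat x)$. So $\cD_p$ implies that $d\omega^x=k^xd\sigma$, with
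\begin{equation}\label{E:point}
\int|g|\,d\omega^x\ls C_p\,\delta(x)^{-(n-1)/p}\|g\|_{L^p}.
\end{equation}
The exponent can also be lowered. This is well known in Lipschitz domains; compare \cite{HL} for domains without connectivity.

\begin{lemma}\label{L:open}
If $\cL$ is regular and satisfies $\cD_p$, then it satisfies $\cD_{p_1}$ for some $1<p_1<p$. The exponent and the constant depend only on $n,\lambda,c_0,p,C_p$.
\end{lemma}

\begin{proof}
Let $\nu=(n-1)/p$. Let $g\ge0$ be continuous and supported in $\Delta_r(Q)$, with $\|g\|_{L^p}\le r^\nu$. For $0<\tau\le r$ let $m(\tau)$ be the supremum of $u_g(y)$ over $|y-Q|\ge r+\tau$. Use \eqref{E:point} if $\delta(y)\ge c\tau$, and Lemma \ref{L:decay} in $T_{\tau/4}(\hat y)$ otherwise. For small $c$ this gives
\[
m(\tau)\le C(r/\tau)^\nu+2^{-\nu-1}m(\tau/2).
\]
Since $m$ is bounded, iteration yields $m(r)\ls1$. By \eqref{E:bourgain} and the maximum principle, $u_g(x)\ls\omega^x(\Delta_{2Kr}(Q))$ for $|x-Q|\ge2r$. By duality,
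\begin{equation}\label{E:wRH}
\|k^x\|_{p',\Delta_{r/2}(Q)}\ls r^{1-n}\omega^x(\Delta_{2Kr}(Q)),\qquad 2r\le|x-Q|.
\end{equation}
Gehring's lemma on doubling metric measure spaces \cite[Chapter 3]{BB} states that such a weak reverse H\"older inequality, valid for all balls inside a given ball, holds with a larger exponent on a smaller concentric ball. Thus there are $t\in(1,p)$ and $c>0$ such that
\[
\|k^x\|_{t',\Delta_r(Q)}\ls r^{1-n}\omega^x\big(\Delta_{|x-Q|/2}(Q)\big),\qquad r=c|x-Q|.
\]
Cover $\partial D$ by such balls $\Delta_r(Q)$ so that the enlarged balls on the right have bounded overlap. If $x\in\Gamma(Q_0)$, each of them lies in $\Delta_{Cr}(Q_0)$. H\"older's inequality on each ball gives $|u_g(x)|\ls(\cM|g|^t)^{1/t}(Q_0)$. Any $p_1\in(t,p)$ will do.
\end{proof}

\section{Proof of the perturbation theorem \ref{T:pert}}\label{S:pert}

Set $\ell=\max(2n,2q')$ if $q>1$, and $\ell=\infty$ if $q=1$. Choose $\kappa$ so small that the mean oscillation of $A_0$ is at most $\rho_0$ on all balls inside each $50B_j$. Write
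\[
\epsilon=A_1-A_0,\qquad\alpha_j=\|\epsilon\|_{q,3B_j}.
\]
By \eqref{E:disc}, $\|(\alpha_j)\|_\cC\ls M$. We may assume $M>0$.

The proof rests on two lemmas, proved in Sections \ref{S:A} and \ref{S:B}. In both we assume that $A_0,A_1\in O(\lambda)$ are smooth and that $j$ is an index with the following property:
\begin{equation}\label{E:good}
\begin{aligned}
&\text{$A_0$ has mean oscillation at most $\rho_0$ on all balls in $B_j^*$ and, if $q=1$,}\\
&|A_0(y)-A_0(z)|\le\Lambda(|y-z|/r_j)^\mu\text{ for }y,z\in B_j^*.
\end{aligned}
\end{equation}
The function $W$ is a positive adjoint solution of $\cL_1$ in $B_j^*$. The constants do not depend on the smoothness of the coefficients.

\begin{lemma}\label{L:A}
For every $h\ge0$,
\[
\int_{B_j}W|\epsilon|\,h\ls\alpha_j\,W(B_j)\,\|h\|_{\ell,B_j}.
\]
\end{lemma}

\begin{lemma}\label{L:B}
Let $z\in C^2(D)$ satisfy $\cL_0z=\sum_kc_k\phi_k$, a finite sum with $c_k\ge0$. Then $\|\nabla^2z\|_{\ell,B_j}\ls r_j^{-2}\osc_{10B_j}z$. Moreover, with $t=\sup_{B_j}z$,
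\[
W(B_j)\,\|\nabla^2z\|_{\ell,B_j}\ls r_j^{-1}\int_{10B_j\cap\{z\ge t\}}W|\nabla z|.
\]
\end{lemma}

For a finite set $J$ of indices let
\[
f=\sum_{j\in J}\alpha_j^2r_j^{-2}\phi_j,
\]
and let $V_i$, $i=0,1$, solve $\cL_iV_i=-f$ with zero boundary values.

\medskip\noindent\emph{Step 1: $V_0\ls M$, uniformly in $J$.}
Fix $x$ and let $R=K\delta(x)$. The terms of $f$ for which $20B_j$ misses $B_R(\hat x)$ contribute at most $\frac12\sup V_0$ to $V_0(x)$, by Lemma \ref{L:decay}. The other terms have $x_j\in B_{2R}(\hat x)$. By Lemma \ref{L:pot}, \eqref{E:point} and \eqref{E:JN}, their contribution is at most
\[
C\int\sum_{x_j\in B_{2R}(\hat x)}\alpha_j^21_{\Delta_j}\,d\omega_0^x\ls M.
\]
Since $\sup V_0<\infty$, the claim follows.

\medskip\noindent\emph{Step 2: reduction to smooth coefficients.}
Let $A^k\to A_1$ be the sequence defining $\omega_1$, and let $A_0^k$ be mollifications of $A_0$. Take $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ on $\{\delta\ge\tau\}$. Put
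\[
A_1^k=A_0^k+\chi(A^k-A_0^k),
\]
and let $J$ be the set of $j$ such that $B_j$ meets the support of $\chi$. For large $k$, the matrix $A_0^k$ satisfies \eqref{E:good} for all $j\in J$. The numbers $\alpha_j$ of the pair $(A_0^k,A_1^k)$ converge to $\|\chi\epsilon\|_{q,3B_j}\le\alpha_j$. By \eqref{E:stab} and Step 1, this pair has $V_0\le CM$ for large $k$.

The solutions for $A_1^k$ and $A^k$ with the same data satisfy the same equation in $\{\delta>\tau\}$. They also have a common modulus of continuity at $\partial D$. So their difference tends to $0$ with $\tau$, uniformly in $k$. It therefore suffices to prove \eqref{E:main} for $(A_0^k,A_1^k)$, and then to let $k\to\infty$ and $\tau\to0$.

From now on $A_0$ and $A_1$ are smooth, $\epsilon=0$ outside $\bigcup_{j\in J}B_j$, \eqref{E:good} holds for $j\in J$, and $V_0\le S_0:=CM$. Fix $x\in D$, and let $G$ be the Green's function of $\cL_1$ with pole $x$.

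Let $z$ be as in Lemma \ref{L:B}, and let $\Phi\ge0$ be nondecreasing on the range of $z$. Note that $\alpha_j^2r_j^{-2}\le2f$ on $10B_j$. If $j\in J$ and $x\notin B_j^*$, the two lemmas give
\begin{equation}\label{E:far}
\int_{B_j}G\,\Phi(z)\,|\epsilon||\nabla^2z|\le\Phi(t)\int_{B_j}G|\epsilon||\nabla^2z|\ls\int_{10B_j}G\,\Phi(z)\,f^{1/2}|\nabla z|.
\end{equation}
For the boundedly many $j\in J$ with $x\in B_j^*$ we use Lemma \ref{L:pot} instead:
\begin{equation}\label{E:near}
\int_{B_j}G|\epsilon||\nabla^2z|\ls r_j\|\nabla^2z\|_{L^n(B_j)}\ls\osc_{10B_j}z.
\end{equation}

\medskip\noindent\emph{Step 3: $V_1\le S_1:=CMe^{CM}$.}
Let $z=-V_0$, so that $-S_0\le z\le0$. For $\Theta\ge1$,
\[
\cL_1e^{\Theta z}=\Theta e^{\Theta z}\big(f+\epsilon\nabla^2z+\Theta A_1\nabla z\cdot\nabla z\big).
\]
This is nonnegative outside a compact set. Put $X=\int Ge^{\Theta z}(f+\Theta\lambda|\nabla z|^2)$, which is finite. Since $1-e^{\Theta z(x)}\le\Theta S_0$, the identity \eqref{E:green} together with \eqref{E:far} and \eqref{E:near} gives
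\[
X\le CS_0+C\int Ge^{\Theta z}f^{1/2}|\nabla z|\le CS_0+C(\Theta\lambda)^{-1/2}X.
\]
Here $C$ does not depend on $\Theta$. Fix $\Theta$ so that the last term is at most $X/2$. Then $V_1(x)=\int Gf\le Ce^{\Theta S_0}S_0$, and $x$ was arbitrary.

\medskip\noindent\emph{Step 4: proof of \eqref{E:main}.}
We may assume $g>0$. Let $u$ be the $\cL_0$ solution with data $g^s$. Put
\[
\theta=1/s,\qquad\beta=(1-\theta)/2,\qquad w=S_1+V_1,\qquad\Psi=u^\theta w^\beta.
\]
Then $S_1\le w\le2S_1$. Let $a=\nabla u/u$ and $a'=\nabla w/w$, and let $|\cdot|_1$ be the norm defined by $A_1$. We have
\[
\frac{\cL_1\Psi}{\Psi}=\theta\frac{\epsilon\nabla^2u}{u}-\beta\frac fw+|\theta a+\beta a'|_1^2-\theta|a|_1^2-\beta|a'|_1^2.
\]
By Cauchy--Schwarz, $|\theta a+\beta a'|_1^2\le(\theta+\beta)(\theta|a|_1^2+\beta|a'|_1^2)$. Since $1-\theta-\beta=\beta$,
\[
\frac{\cL_1\Psi}{\Psi}\le\theta\frac{|\epsilon||\nabla^2u|}{u}-\beta\Big(\frac f{2S_1}+\theta\lambda|a|^2\Big)
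\le\theta\frac{|\epsilon||\nabla^2u|}{u}-(1-\theta)\Big(\frac{\theta\lambda}{2S_1}\Big)^{1/2}f^{1/2}|a|.
\]
Apply \eqref{E:far} with $z=-u$ and $\Phi(z)=(-z)^{\theta-1}$. On the balls near $x$ use \eqref{E:near} and Harnack's inequality. As $w\approx S_1$, we get
\[
\int G\Psi\frac{|\epsilon||\nabla^2u|}{u}\le C\Psi(x)+C_1\int G\Psi f^{1/2}|a|,
\]
with constants independent of $\theta$ and $M$.

Suppose that $C_1\theta\le(1-\theta)(\theta\lambda/2S_1)^{1/2}$, that is, $(s-1)^2/s\ge2C_1^2S_1/\lambda$. This holds for $s=1+CM^{1/2}e^{CM}$ with $C$ large. Then \eqref{E:green} gives $\int\Psi\,d\omega_1^x\le C\Psi(x)$. Since $\Psi=gS_1^\beta$ on $\partial D$, this is \eqref{E:main}.

\medskip\noindent\emph{Step 5: solvability.}
By \eqref{E:main}, the $\cL_1$ solution with data $g$ is bounded pointwise by $C$ times the $s$-th root of the $\cL_0$ solution with data $|g|^s$. So $\cD_t$ for $\cL_0$ implies $\cD_{st}$ for $\cL_1$. Taking $t=p$ proves (i). For (ii), take $t=p_1$ from Lemma \ref{L:open}, and choose $M_0$ so that $sp_1\le p$. \qed

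\section{Proof of Theorem \ref{T:osc}}\label{S:osc}

We use the known results under a gradient condition. Let $A_0\in O(\lambda)$ be smooth in $D$, and let $\mathbf g(x)=\delta(x)\sup_{B(x)}|\nabla A_0|$. If $\|\mathbf g\|_\cC<\infty$, then $\cD_p$ holds for $\cL_0$ for some $p$ \cite{KP,R2}. If $p$ is given, and the Lipschitz constant of $D$ and $\|\mathbf g\|_\cC$ are small enough in terms of $n,\lambda,p$, then $\cD_p$ holds with a constant depending only on $n,\lambda,p,D$ \cite[Corollary 2.5]{DPP}.

As in \cite{DPP,DW}, we compare $A$ with a smoothed matrix. Take $\kappa=10^{-3}$, and let $\{\psi_k\}$ be a smooth partition of unity with $\psi_k$ supported in $2B_k$ and $|\nabla\psi_k|\ls r_k^{-1}$. Put
\[
A_0=\sum_k\psi_k\avg_{B_k}A\in O(\lambda),\qquad A_1=A.
\]
Let $o_j$ be the mean oscillation of $A$ on $10B_j$. Then $o_j\ls\inf_{B_j}\mathbf o$. If $2B_k$ meets $B_j$, then $B_k\subset10B_j$, and so $|\avg_{B_k}A-\avg_{10B_j}A|\ls o_j$. Hence
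\[
r_j\sup_{B_j}|\nabla A_0|+\avg_{B_j}|A-A_0|\ls o_j.
\]
By \eqref{E:disc}, $\|\mathbf g\|_\cC+\|\ba_1\|_\cC\ls\|\mathbf o\|_\cC$. Also $A_0$ satisfies $(R_1)$ with constants depending only on $n$ and $\lambda$. Both parts now follow from the results just quoted and Theorem \ref{T:pert} with $q=1$. \qed

\section{Proof of Lemma \ref{L:A}}\label{S:A}

\noindent\emph{Step 1: passage to the torus.}
Rescale so that $B_j=B_{1/8}(0)$. Let $\chi$ be a smooth cutoff equal to $1$ on $\frac52B_j$ and supported in $3B_j$, and let $\bar A=\avg_{4B_j}A_0$. Replace $A_i$, $i=0,1$, by the $\mathbb Z^n$-periodic extension of $\bar A+\chi(A_i-\bar A)$. The new matrices belong to $O(\lambda)$, and on $\T=\R^n/\mathbb Z^n$ the new difference satisfies $\|\epsilon\|_q\ls\alpha_j$.

The new $A_0$ has mean oscillation at most $C(n)\rho_0$ on \emph{all} balls of $\R^n$. For a small ball $B'$ of radius $r$ meeting $3B_j$, this follows from $\avg_{B'}|A_0-\bar A|\ls\rho_0\log(1/r)$ and the Lipschitz bound on $\chi$. For large balls it follows from $\avg_{4B_j}|A_0-\bar A|\le\rho_0$. If $q=1$, the new $A_0$ also has bounded $C^\mu$ norm.

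Let $m_0$ and $m$ be the positive periodic adjoint solutions of $\cL_0$ and $\cL_1$ with mean $1$. By Lemma \ref{L:adj}, $W\approx W(B_j)\,m$ on $B_j$. So it suffices to prove that
\begin{equation}\label{E:torus}
\int_\T m|\epsilon|h\ls\|\epsilon\|_q\|h\|_\ell.
\end{equation}
Let $t=\ell$ if $q>1$, and $t=2$ if $q=1$. We take $\rho_0$ so small that \eqref{E:CFL} applies with the exponents $t'$, $t$ and $2n$, and so that the absorption in Step 2 is possible.

\medskip\noindent\emph{Step 2: the unperturbed operator.}
For $F\in L^\infty(\T)$ put $c_F=\int Fm_0$. By the Fredholm alternative, there is a periodic $v$ with $\cL_0v=F-c_F$. Applying \eqref{E:CFL} on balls of radius tending to infinity gives $\|\nabla^2v\|_{t'}\ls\|F\|_{t'}+|c_F|$. On the other hand,
\[
c_F=\int F-\int(A_0-\avg_\T A_0)\nabla^2v,
\]
and $\|A_0-\avg_\T A_0\|_t\ls\rho_0$ by the John--Nirenberg inequality. For small $\rho_0$ we conclude that
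\begin{equation}\label{E:L0}
|c_F|+\|\nabla^2v\|_{t'}\ls\|F\|_{t'},\qquad\text{and hence}\qquad\|m_0\|_t\ls1.
\end{equation}

If $q=1$, then moreover $\|m_0\|_\infty\ls1$, as in \cite{Sj}. Indeed, test the equation for $m_0$ against a cutoff of the fundamental solution of $A_0(x)\nabla^2$ with pole $x$. This gives, for $0<r<\frac12$,
\[
m_0(x)\ls\int_{|y-x|<1/2}|x-y|^{\mu-n}m_0(y)\,dy\ls r^\mu\|m_0\|_\infty+r^{\mu-n}.
\]
Since $m_0$ is smooth, the first term can be absorbed for small $r$.

\medskip\noindent\emph{Step 3: the stopping scale.}
For a small $\eta\in(0,1)$, to be fixed below, let $\mathcal O=\{\cM\epsilon>\eta\}$. This is a periodic open set, and $|\mathcal O\cap[0,1]^n|\ls\eta^{-q}\|\epsilon\|_q^q$, also when $q=1$. If $\mathcal O=\R^n$, then $\|\epsilon\|_q\gs\eta$, and \eqref{E:torus} follows from $\|m\|_{n'}\ls1$.

Otherwise take the periodic decomposition of $\mathcal O$ into dyadic Whitney cubes $P$. Each $P^*=\frac98P$ meets only Whitney cubes of comparable size and lies in $\mathcal O$. Each $P$ is contained in a ball of comparable size that meets the complement of $\mathcal O$. So $\avg_P|\epsilon|\ls\eta$ and, since $\epsilon$ is bounded,
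\[
\|\epsilon\|_{2n,P}\ls\eta':=\eta^{1/(2n)}.
\]
Let $\Pi$ be the operator that replaces a function by its mean on each $P$ and leaves it unchanged off $\mathcal O$. Put
\[
\tilde m=\Pi m,\qquad\tilde m_0=\Pi m_0,\qquad\tilde\epsilon=\eta'1_{\mathcal O}+|\epsilon|1_{\T\setminus\mathcal O}.
\]
Then $\tilde\epsilon\le\eta'$ and $\|\tilde\epsilon\|_q\le C_\eta\|\epsilon\|_q$. We claim that, for a suitable $\eta$,
\begin{equation}\label{E:stop}
\|\tilde m-\tilde m_0\|_t\ls\|\tilde\epsilon\,\tilde m_0\|_t.
\end{equation}

Let $F=\Pi F$ be bounded, and let $v$ be as in Step 2. Since $\int m\,\cL_1v=0$,
\[
\int(\tilde m-\tilde m_0)F=\int m(F-c_F)=\int m\,\cL_0v=-\int m\,\epsilon\nabla^2v.
\]
Put $H=\cM(\nabla^2v)+\cM F+|c_F|$. By \eqref{E:L0}, $\|H\|_{t'}\ls\|F\|_{t'}$. Off $\mathcal O$ we have $m|\epsilon||\nabla^2v|\le\tilde m\tilde\epsilon H$ a.e.

On a cube $P$, subtract an affine function from $v$ and apply \eqref{E:CFL}, the local maximum principle and Poincar\'e's inequality. This gives
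\[
\|\nabla^2v\|_{2n,P}\ls\sup_{P^*}|F-c_F|+\avg_{P^*}|\nabla^2v|\ls\inf_PH.
\]
The last step uses that $F$ is constant on each of the cubes meeting $P^*$. By H\"older's inequality and Lemma \ref{L:adj},
\[
\int_Pm|\epsilon||\nabla^2v|\le|P|\,\|m\|_{n',P}\|\epsilon\|_{2n,P}\|\nabla^2v\|_{2n,P}\ls\int_P\tilde m\tilde\epsilon H.
\]
Summing, we find $|\int(\tilde m-\tilde m_0)F|\ls\|\tilde m\tilde\epsilon\|_t\|F\|_{t'}$, with a constant independent of $\eta$. By duality,
\[
\|\tilde m-\tilde m_0\|_t\le C\|\tilde\epsilon\,\tilde m\|_t\le C\eta'\|\tilde m-\tilde m_0\|_t+C\|\tilde\epsilon\,\tilde m_0\|_t.
\]
All terms are finite. Fixing $\eta$ with $C\eta'\le\frac12$ proves \eqref{E:stop}.

\medskip\noindent\emph{Step 4: conclusion.}
On each $P$, Lemma \ref{L:adj} gives $\int_Pmh\ls m(P)\|h\|_{n,P}$. Since $|\epsilon|\ls\tilde\epsilon$ on $\mathcal O$,
\[
\int m|\epsilon|h\ls\int\tilde m\,\tilde\epsilon\,(\Pi h^n)^{1/n}.
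\]
If $q>1$, then $\|\tilde m\|_\ell\ls1$ by \eqref{E:L0} and \eqref{E:stop}. As $2/\ell+1/q\le1$ and $\ell\ge n$, H\"older's inequality gives \eqref{E:torus}. If $q=1$, we use \eqref{E:stop} with $t=2$ and the boundedness of $m_0$:
\[
\int\tilde m\,\tilde\epsilon\le\int\tilde m_0\,\tilde\epsilon+\|\tilde m-\tilde m_0\|_2\|\tilde\epsilon\|_2\ls\|\tilde\epsilon\|_1+\|\tilde\epsilon\|_2^2\ls\|\epsilon\|_1.
\]
This is \eqref{E:torus} again. \qed

\section{Proof of Lemma \ref{L:B}}\label{S:B}

Write $r=r_j$ and $f=\sum c_k\phi_k$.

\medskip\noindent\emph{Step 1: an upper bound on $z$ controls its derivatives.}
Suppose that $\rho\le2r$, $B_{4\rho}(y)\subset10B_j$, and $z\le z(y)+H$ on $B_{4\rho}(y)$. We claim that
\begin{equation}\label{E:one}
\rho^2\|\nabla^2z\|_{\ell,B_\rho(y)}+\rho^{3/2}[\nabla z]_{C^{1/2}(B_\rho(y))}\ls H.
\end{equation}
The function $v=z(y)+H-z$ is nonnegative on $B_{4\rho}(y)$, with $\cL_0v=-f$ and $v(y)=H$.

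Suppose that $\phi_k$ does not vanish identically on $B_{2\rho}(y)$. Then $20r_k\ge5\rho$, and there is a ball $B'\subset B_{3\rho}(y)$ of radius $\rho/4$ on which
\[
\phi_k\gs\sup_{B_{2\rho}(y)}\phi_k+\rho/r_k.
\]
To find its center, start at the point of $\overline{B_{2\rho}(y)}$ nearest to $x_k$ and move a distance $\rho/2$ towards $x_k$, stopping at $x_k$ if it is reached. Comparison with a paraboloid gives $v\gs\rho^2c_k\inf_{B'}\phi_k$ on $\frac12B'$. By the weak Harnack inequality the same lower bound holds for $v(y)$.

Only boundedly many $k$ occur, so $f+\rho|\nabla f|\ls H\rho^{-2}$ on $B_{2\rho}(y)$. Harnack's inequality now gives $v\ls H$ on $B_{3\rho/2}(y)$. Then \eqref{E:one} follows from \eqref{E:CFL}, or from the Schauder estimate if $q=1$, and from Morrey's inequality.

\medskip\noindent\emph{Step 2: the Hessian on $B_j$.}
Choose $y_0\in\overline{B_j}$ with $z(y_0)=t$, and let $H=\sup_{B_{8r}(y_0)}z-t$. Step 1 with $\rho=2r$ gives
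\[
\|\nabla^2z\|_{\ell,B_j}\ls Hr^{-2}.
\]
This proves the first assertion. For the second, we may assume $H>0$, and we must show that
\begin{equation}\label{E:lower}
\int_{10B_j\cap\{z\ge t\}}W|\nabla z|\gs\frac Hr\,W(B_j).
\end{equation}

\medskip\noindent\emph{Step 3: a ball on which the gradient is large.}
By Lemma \ref{L:adj}, there is $\nu=\nu(n,\lambda)>0$ such that $W(B_\rho(y))\gs(\rho/r)^\nu W(B_j)$ for $y\in10B_j$ and $\rho\le11r$. Let $d(x)=10-|x-x_j|/r$, and let $y$ maximize $d^\nu|\nabla z|$ over $\overline{10B_j}\cap\{z\ge t\}$. The function $(z-t)_+$ rises from $0$ to $H$ within $\overline{B_{8r}(y_0)}$, where $d\ge1$. Hence
\[
d(y)^\nu|\nabla z(y)|\ge H/(8r).
\]
Put $\rho=rd(y)/8$. On $B_{4\rho}(y)$ we have $d\ge d(y)/2$, so $(z-t)_+$ has Lipschitz constant at most $2^\nu|\nabla z(y)|$ there. Since $z(y)\ge t$, it follows that $z\le z(y)+2^{\nu+2}\rho|\nabla z(y)|$ on this ball.

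By \eqref{E:one}, $|\nabla z-\nabla z(y)|\le\frac14|\nabla z(y)|$ on $B_{c\rho}(y)$ for a small constant $c$. Let $B''$ be the ball of radius $c\rho/8$ centered at $y+\frac12c\rho\,\nabla z(y)/|\nabla z(y)|$. On $B''$ we have $z\ge z(y)\ge t$ and $|\nabla z|\ge\frac34|\nabla z(y)|$. Therefore
\[
\int_{B''}W|\nabla z|\gs d(y)^\nu|\nabla z(y)|\,W(B_j)\gs\frac Hr\,W(B_j),
\]
which proves \eqref{E:lower}. \qed

\section{Proof of Theorem \ref{T:iff}}\label{S:iff}

The Laplacian satisfies $\cD_2$ in a Lipschitz domain \cite{D1}. So (i) implies (ii) by Theorem \ref{T:pert} with $q=1$, and (ii) plainly implies (iii). We assume (iii) and prove (i). Fix $\eta=\eta(n)\le\frac13$ such that $\cL_b$ is regular whenever $|b-1|\le\eta$.

We need the boundary theory of \cite{Ba,FGMS} and \cite[Lemma 2]{EK}; see also \cite[Section 2]{R1}. Given $Q\in\partial D$ and a small $r$, choose $x_0$ with $\delta(x_0)\approx|x_0-Q|=K_1r$, where $K_1$ is a large constant. For a regular operator, $\omega^{x_0}$ is doubling on surface balls inside $\Delta_{K_1r/8}(Q)$. Moreover $\omega^{x_0}(\Delta_r(Q))\approx1$, and the Green's function $G$ with pole $x_0$ satisfies
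\begin{equation}\label{E:CFMS}
G(B_j)\approx r_j^2\,\omega^{x_0}(\Delta_j)\qquad\text{for }x_j\in B_r(Q).
\end{equation}
The constants do not depend on the regularity of the coefficients.

\medskip\noindent\emph{Step 1: a reverse form of Lemma \ref{L:A}.}
Let $\epsilon$ be smooth and supported in a ball $B$, with $|\epsilon|\le\frac13$. Let $W$ be a positive adjoint solution for $I+\epsilon$ near $\overline{2B}$. Then
\begin{equation}\label{E:rev}
\int_BW|\epsilon|\gs W(B)\avg_B|\epsilon|.
\end{equation}
Indeed, pass to the torus as in Section \ref{S:A}. There $\Delta(m-1)=-\partial_{ij}(\epsilon^{ij}m)$. By Plancherel's theorem $\|m-1\|_2\le\|\epsilon m\|_2$, and so $\|m-1\|_2\le\frac32\|\epsilon\|_2$. Hence $\int m|\epsilon|\ge\|\epsilon\|_1-\frac32\|\epsilon\|_2^2\ge\frac12\|\epsilon\|_1$.

\medskip\noindent\emph{Step 2: uniform constants.}
The set $\mathcal X=\{b:|b-1|\le\eta E\}$ is closed in $L^1(D)$. For an integer $p\ge4$, let $\mathcal X_p$ consist of those $b\in\mathcal X$ for which $\cD_p$ holds with constant $p$. These sets are closed by \eqref{E:stab} and Fatou's lemma, and they cover $\mathcal X$ by (iii). By Baire's theorem one of them has an interior point $b_*$. So there are $p$ and $\tau>0$ such that
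\begin{equation}\label{E:baire}
b\in\mathcal X,\quad b=b_*\text{ on }\{\delta\ge\tau\}\quad\Longrightarrow\quad b\in\mathcal X_p.
\end{equation}
From now on constants may depend on $p$ and $\tau$.

Let $a_j=\avg_{B_j}E$, with $\kappa$ small as specified in Step 3. By \eqref{E:disc} we need to show that $\|(a_j)\|_\cC<\infty$. We may discard the finitely many $j$ with $\delta(x_j)\ge\tau'$, where $\tau'\le\tau/4$ is small. We split the remaining indices into finitely many classes, in each of which the balls $4B_j$ are disjoint. Let $J$ be a finite subset of one class, and let $M=\|(a_j1_J(j))\|_\cC$. It suffices to bound $M$ independently of $J$, and we may assume $M>0$.

By a covering argument there is a ball $B_r(Q)$ with $r\le2\tau'$ such that
\[
\sum_{j\in J,\ x_j\in B_r(Q)}a_j^2r_j^{n-1}\gs Mr^{n-1}.
\]
Keep only these indices in $J$, and choose $x_0$ as above.

\medskip\noindent\emph{Step 3: a random harmonic function.}
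Let $\mathcal E$ be the fundamental solution of $\Delta$. The function $\partial_{nn}\mathcal E(y)=c\,(ny_n^2-|y|^2)|y|^{-n-2}$ is homogeneous, and it never vanishes together with its gradient. By Euler's identity its Hessian never vanishes. Write $\delta_j=\delta(x_j)$, and choose $z_j\notin D$ with $\dist(z_j,D)\approx|z_j-x_j|\approx\delta_j$. For a suitable unit vector $\xi_j$ and small $\kappa$, the harmonic function $h_j=\delta_j^n\partial_{\xi_j}^2\mathcal E(\cdot-z_j)$ satisfies
\[
|\partial_{nn}h_j|\ge c_1\delta_j^{-2}\text{ on }B_j,\qquad|\nabla^lh_j(y)|\ls\frac{\delta_j^n}{(\delta_j+|y-x_j|)^{n+l}}\text{ on }\overline D,\quad l=0,2.
\]
With independent random signs, put
\[
h=\sum_{j\in J}\pm a_jh_j,\qquad F_j=\{y\in B_j:|\partial_{nn}h(y)|\ge c_1a_j\delta_j^{-2}\},\qquad\beta_j=\avg_{B_j}(E1_{F_j}).
\]
Reversing the $j$-th sign shows that each $y\in B_j$ lies in $F_j$ with probability at least $\frac12$. Hence $\E\beta_j\ge a_j/2$.

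Let $Y=\sum_Ja_j\beta_j1_{\Delta_j}$ and $Y_0=\sum_Ja_j^21_{\Delta_j}\ge Y$. Then $\E\int Y\,d\sigma\gs Mr^{n-1}$, while always $\int Y\,d\sigma\ls Mr^{n-1}$. So $\int Y\,d\sigma\gs Mr^{n-1}$ with probability bounded below.

Next, $\int h_j^2\varphi\,d\sigma\ls\int_{\Delta_j}\cM\varphi\,d\sigma$ for $\varphi\ge0$. Khintchine's inequality, duality and \eqref{E:JN} therefore give
\[
\E\|h\|_{L^p(\partial D)}^p\ls\Big\|\sum_Ja_j^2h_j^2\Big\|_{L^{p/2}}^{p/2}\ls\|Y_0\|_{L^{p/2}}^{p/2}\ls M^{p/2}r^{n-1}.
\]
By Chebyshev's inequality we can fix the signs so that both
\begin{equation}\label{E:signs}
\int Y\,d\sigma\gs Mr^{n-1}\qquad\text{and}\qquad\|h\|_{L^p(\partial D)}\ls M^{1/2}r^{(n-1)/p}.
\end{equation}
Since $\sum_J\delta_j^{n+1}\ls r^{n+1}$, Cauchy--Schwarz gives $\sum_Ja_j\delta_j^n\ls M^{1/2}r^n$. Thus
\begin{equation}\label{E:deep}
|h(x_0)|+\sup_{\{\delta\ge\tau\}}|\nabla^2h|\ls M^{1/2}.
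\end{equation}

\medskip\noindent\emph{Step 4: the operator.}
Define $b=1+\eta E\operatorname{sgn}(\partial_{nn}h)$ on $\bigcup_JF_j$, $b=b_*$ on $\{\delta\ge\tau\}$, and $b=1$ elsewhere. By \eqref{E:baire}, $b\in\mathcal X_p$. Let $\omega=\omega^{x_0}$ and $G$ belong to $\cL_b$.

The Green's functions of mollifications of $\cL_b$ are bounded in $L^{n'}$ by ABP, and converge weakly to $G$. So \eqref{E:green} for $\Psi=h$, and \eqref{E:rev} for the balls $\frac32B_j$, pass to the limit. We have $\cL_bh=(b-1)\partial_{nn}h$. By \eqref{E:rev} and \eqref{E:CFMS},
\[
\int_{B_j}G\,\cL_bh\ge c_1a_j\delta_j^{-2}\int_{B_j}G|b-1|\gs a_j\beta_j\,\omega(\Delta_j),\qquad j\in J.
\]
Summing, and using \eqref{E:green}, \eqref{E:point}, \eqref{E:signs}, \eqref{E:deep} and $\int G\ls1$, we obtain
\[
\int Y\,d\omega\ls\int|h|\,d\omega+|h(x_0)|+\int_{\{\delta\ge\tau\}}G|\nabla^2h|\ls M^{1/2}.
\]

On the other hand, $\int Y^2d\sigma\ls M^2r^{n-1}$ by \eqref{E:JN}. Together with \eqref{E:signs}, this shows that $Y\gs M$ on a subset of $\Delta_{Cr}(Q)$ of surface measure $\gs r^{n-1}$. By \eqref{E:wRH} and doubling, $\omega$ is an $A_\infty$ weight on $\Delta_{Cr}(Q)$ with uniform constants. So that subset has $\omega$ measure $\gs1$, and $\int Y\,d\omega\gs M$. Hence $M\ls M^{1/2}$, and the proof is complete. \qed

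\section{Proof of Theorem \ref{T:ex}}

We use iterated lamination, a standard device of homogenization theory. All coefficients $b$ below are so close to $1$ that $\cL_b$ is regular. Let $\varsigma$ be the $1$-periodic function equal to $1$ on $[0,\frac12)$ and to $-1$ on $[\frac12,1)$.

\begin{lemma}\label{L:lam}
Let $b^i=b$ outside a fixed compact set $U\subset D$. Suppose that one of the following holds, where $d$ is a fixed bounded function:
\[
\text{\rm(a) }b^i\to b\text{ a.e.};\qquad\text{\rm(b) }b^i=b+\varsigma(ix_1)d;\qquad\text{\rm(c) }1/b^i=1/b+\varsigma(ix_n)d.
\]
Then $(1-o(1))\,\omega_b^x\le\omega_{b^i}^x\le(1+o(1))\,\omega_b^x$ as $i\to\infty$, uniformly in $x\in D$.
\end{lemma}

\begin{proof}
We may take $U=\{\delta\ge\tau\}$. Let $D'=\{\delta>\tau/K\}$. Take any nonzero continuous $g_i\ge0$, and let $u_i$ and $u_i'$ be the solutions for $\cL_b$ and $\cL_{b^i}$ with data $g_i$, normalized so that $\max_Uu_i=1$. By Harnack's inequality, $u_i\ge c>0$ on $U$. It suffices to show that $S_i=\max_U|u_i'-u_i|\to0$ along a subsequence. The maximum principle in $D\setminus U$ then gives $|u_i'-u_i|\le c^{-1}S_iu_i$ in all of $D$.

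Along a subsequence, $u_i$ converges uniformly on $\overline{D'}$ to some $u\in W^{2,n}(D')$ with $\cL_bu=0$. We claim that there are $\tilde u_i\to u$, uniformly on $\overline{D'}$, with $\|\cL_{b^i}\tilde u_i\|_{L^n(D')}\to0$.

In case (a) take $\tilde u_i=u$. In case (b), $\cL_{b^i}u=\varsigma(ix_1)F$ with $F=d\,\partial_{nn}u\in L^n$. Let $\Sigma$ be periodic with $\Sigma''=\varsigma$. For $\tilde F\in C_c^\infty(D')$,
\[
\cL_{b^i}\big(u-i^{-2}\Sigma(ix_1)\tilde F\big)=\varsigma(ix_1)(F-\tilde F)+O(1/i),
\]
and we let $\tilde F\to F$ slowly as $i\to\infty$. In case (c), divide the operator by $b^i$ and argue in the same way with $x_n$ and $F=d\,\Delta'u$.

By Lemma \ref{L:decay}, $|u_i'-u_i|\le S_i/2$ on $\partial D'$. ABP applied to $u_i'-\tilde u_i$ in $D'$ now gives $S_i\le S_i/2+o(1)$.
\end{proof}

\noindent\emph{Step 1: amplification.}
Let $\rho>0$ be small and $c=2-(1-\rho)^{-1}$. For $w$ near $1$ define $w'$ and $T(w)$ by
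\[
\frac1w=\frac12\Big(\frac1{w'}+c\Big),\qquad w'=\frac12\big(T(w)+1-2\rho\big).
\]
Then $T(1)=1$ and $T'(1)=4(1-\rho)^2$.

Suppose that a coefficient takes values $w(x)$ near $1$ on a set $Z\Subset D$. Using (c), replace it on $Z$ by $w'$ and $1/c$, on alternate thin slabs orthogonal to $e_n$. On the part where it equals $w'$, use (b) to replace it by $T(w)$ and $1-2\rho$, on alternate thinner slabs orthogonal to $e_1$. Call this a \emph{round}, and call the set where the value is now $T(w)$ the new \emph{core}. The values assigned outside the new core do not depend on $w$. By choosing the slabs thin enough, we can make the elliptic measure change by a factor as close to $1$ as we wish. We can also make the volume of the new core in each ball as close as we wish to a quarter of that of $Z$.

Perform $l$ rounds, each on the previous core, simultaneously on the coefficients $1$ and $w$, using the same slabs for both. Given $\rho$, choose $l$ with $(1-\rho)^{2l}\le\rho$. Then choose $\beta\in(0,\rho]$ so small that, for $|w-1|\le\beta$, all values that occur lie within $3\rho$ of $1$ and $|T^l(w)-1|\le2\cdot4^l\rho\beta$. The two resulting coefficients differ on $Z$ only in the last core, which has relative volume close to $4^{-l}$. So we can arrange that their difference $\epsilon$ satisfies
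\begin{equation}\label{E:amp}
\avg_{B(x)}(|\epsilon|1_Z)\le4\rho\beta\qquad\text{for all }x\in D.
\end{equation}
Here we used that the balls $B(x)$ meeting $Z$ have volume bounded below.

\medskip\noindent\emph{Step 2: the construction.}
We may assume that $\eta$ is small. For $m\ge1$ let $\rho_m=2^{-m}\eta$, and let $\beta_m$ be the corresponding number from Step 1. Consider the layers
\[
U_k=\{2^{-k-1}\max\delta<\delta\le2^{-k}\max\delta\},\qquad k\ge0.
\]
Group the indices $k$ into consecutive blocks, the $m$-th of length $\lceil\beta_m^{-2}\rceil$. Let $E=\beta_m$ on the layers of the $m$-th block. Each block contributes $\gs1$ to $\int_D(\avg_{B(x)}E)^2\delta^{-1}dx$. By Theorem \ref{T:iff}, there is $\bar b$ with $|\bar b-1|\le E$ such that $\cD_p$ fails for $\cL_{\bar b}$ for every $p$.

Start with the pair of coefficients $(1,\bar b)$. Apply Step 1 on $Z=U_0,U_1,\dots$ in turn, with $\rho=\rho_m$ on the $m$-th block. At the $k$-th stage let both elliptic measures change by a factor of at most $1+2^{-k}$. By \eqref{E:stab}, the limit pair $(b_0,b_1)$ has elliptic measures comparable, uniformly in the pole, to those of $\Delta$ and $\cL_{\bar b}$ respectively. Both coefficients are within $3\rho_m$ of $1$ on the $m$-th block. Each $B(x)$ meets at most three layers, so \eqref{E:amp} gives
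\[
\|\ba_1\|_\cC\ls\sum_m\rho_m^2\beta_m^2\lceil\beta_m^{-2}\rceil\ls\eta^2.
\]

Finally, write $b_i-1=\sum_k\chi_k(b_i-1)$, where $\{\chi_k\}\subset C_c^\infty(D)$ is a partition of unity adapted to the layers. Mollify the terms one at a time. By case (a) of Lemma \ref{L:lam}, the scales can be chosen so small that the comparability of the measures persists, as does the bound on $\|\ba_1\|_\cC$. The new coefficients are smooth in $D$, lie within $C\eta$ of $1$, and tend to $1$ at $\partial D$. Comparability of the measures shows that $\cL_{b_0}$ satisfies $\cD_2$ and that $\cL_{b_1}$ satisfies no $\cD_p$. Replacing $\eta$ by $\eta/C$ finishes the proof. \qed

\end{document}
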